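# Positive normalized solutions of a Schrödinger system with Sobolev critical coupling: multiplicity without smallness and failure of the sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study positive solutions with two prescribed masses of a Schrödinger system in $\mathbb R^N$, $N\ge3$, with mass subcritical self-interactions and Sobolev critical coupling of strength $\nu$. Guo, He, Shuai and Zhong found a local minimizer and a mountain pass solution for small $\nu$. We prove that, for every $\nu>0$, any positive local minimizer is accompanied by a second positive solution at the mountain pass level. Local minimizers exist on an interval that goes strictly beyond the first degeneration of the Pohozaev manifold, and there is no positive solution for large $\nu$. We then disprove, in every dimension, the expected threshold theorem of Ambrosetti–Brezis–Cerami type: positive solutions can disappear as $\nu$ grows and then reappear.

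## 1. Introduction and main results

### 1.1. Background and the motivation

Two-component nonlinear Schrödinger equations, which describe binary condensates and interacting optical beams, conserve the mass of each component. Their standing waves with given masses solve

$$
\begin{cases}
-\Delta u+\lambda_1u=\mu_1|u|^{p-2}u+\nu\alpha|u|^{\alpha-2}u|v|^\beta&\text{in }\mathbb R^N,\\
-\Delta v+\lambda_2v=\mu_2|v|^{q-2}v+\nu\beta|u|^\alpha|v|^{\beta-2}v&\text{in }\mathbb R^N,\\
\|u\|_2^2=a,\quad \|v\|_2^2=b,
\end{cases}\tag{1.1}
$$

where $\lambda_1,\lambda_2\in\mathbb R$ are unknown. Throughout, $\mu_1,\mu_2,\nu,a,b>0$ and

$$N\ge3,\qquad 2<p,q<2+\tfrac4N,\qquad \alpha,\beta>1,\qquad \alpha+\beta=2^*:=\tfrac{2N}{N-2}.$$

Let $T$ be the set of $z=(u,v)\in H^1(\mathbb R^N,\mathbb R^2)$ with these masses, and put

$$K=\|\nabla u\|_2^2+\|\nabla v\|_2^2,\quad A_1=\tfrac{\mu_1}p\|u\|_p^p,\quad A_2=\tfrac{\mu_2}q\|v\|_q^q,\quad I=\int|u|^\alpha|v|^\beta .$$

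Solutions are the critical points on $T$ of $J=J_\nu=\frac12K-A_1-A_2-\nu I$. With $\gamma_s=\frac{N(s-2)}2$, they satisfy the Pohozaev identity

$$P=P_\nu:=K-\gamma_pA_1-\gamma_qA_2-2^*\nu I=0 .$$

**Remark 1.1.** The earlier results are the following.

(i) **The scalar equation.** Soave [23] obtained a local minimizer. A second solution was found by Jeanjean–Le [17] and Wei–Wu [24]. See [25] for nonexistence results.

(ii) **Systems.** Gou–Jeanjean [13] treated Sobolev subcritical systems, and Bartsch–Li–Zou [3] critical self-interactions. For (1.1), Li–Liu–Zou [19] found two solutions under an explicit smallness condition, when $p=q$ and, if $N\ge5$, $p<2+\frac2{N-2}$. Guo–He–Shuai–Zhong [14] covered all the exponents above, for $\nu$ below a small $\nu_0(a,b)$. Deng–Zhao [9] proved a weighted analogue, again for small coupling.

**Remark 1.2.** The fibering method has a natural limit. Let $(t\star z)(x)=t^{N/2}z(tx)$ and

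$$D=(2^*-2)K-\gamma_p(2^*-\gamma_p)A_1-\gamma_q(2^*-\gamma_q)A_2 .$$

Then

$$\frac{d}{dt}J(t\star z)=\frac{P(t\star z)}t,\qquad \frac d{dt}\frac{P(t\star z)}{t^{2^*}}=-\frac{D(t\star z)}{t^{2^*+1}},\tag{1.2}$$

and $t^{-2}D(t\star z)$ is strictly increasing, with a unique zero $t(z)$. The degenerate part $\{P_\nu=D=0\}$ of the Pohozaev manifold is therefore empty for $\nu$ below

$$\nu_P:=\inf\Big\{\frac{K-\gamma_pA_1-\gamma_qA_2}{2^*I}:\ z\in T,\ D(z)=0,\ I(z)>0\Big\}.$$

For the scalar equation the corresponding value was studied by Liu–Wu [20]. By (1.2), $J(t\star z)<0$ for all $t$ when $z$ is degenerate. In the range of [14], every fiber takes positive values. Hence $\nu_0\le\nu_P$.

By analogy with Ambrosetti–Brezis–Cerami [1], one would like to have the following statement.

> **(ABC)** There is a threshold such that (1.1) has two positive solutions for $\nu$ below it, at least one at the threshold, and none above it.

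We remove the smallness assumption from the multiplicity theorem, and we show that (ABC) is false in general.

### 1.2. Main results

A solution is *positive* if $u,v>0$. Every positive solution is radially decreasing about a point (Lemma 2.1), which we take to be the origin. Define

$$\mathcal S=\{\nu>0:\ (1.1)\text{ has a positive solution}\},$$
$$\mathcal L=\{\nu>0:\ J_\nu|_T\text{ has a positive local minimizer in the }H^1\text{ topology}\}\subset\mathcal S .$$

**Theorem 1.3.** *The set $\mathcal S$ is bounded. That is, (1.1) has no positive solution for large $\nu$.*

**Theorem 1.4.** *Let $\nu^*=\sup\{\bar\nu:(0,\bar\nu)\subset\mathcal L\}$. Then $0<\nu_P<\nu^*<\infty$ and $\nu^*\in\mathcal S$.*

Our main existence result places no restriction on $\nu$.

**Theorem 1.5.** *Let $\nu>0$, and let $z_0$ be any positive local minimizer of $J_\nu|_T$. Then $m:=J(z_0)<0$. Set*

$$\Gamma=\{g\in C([0,1],T_{\rm rad}):\ g(0)=z_0,\ J(g(1))<2m\},\qquad c_*=\inf_{g\in\Gamma}\max_{[0,1]}J\circ g .$$

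*Then (1.1) has a positive radial solution $z_1\ne z_0$ with $J(z_1)=c_*$. If $c_*=m$, it has infinitely many.*

*In particular, there are at least two positive solutions for every $\nu\in\mathcal L$, and so for every $\nu\in(0,\nu^*)$.*

**Theorem 1.6.** *Assume that*

$$\beta<2,\qquad\text{and either }\ \alpha\le2\ \text{ or }\ q<\tfrac{N\beta}2 .\tag{1.3}$$

*Given $a,\mu_1>0$ and $R>1$, there are $b,\mu_2>0$ and $0<\nu_1<R\nu_1<\nu_2$ such that*

$$[\nu_1,R\nu_1]\cap\mathcal S=\emptyset,\qquad \nu_2\in\mathcal L .$$

*Thus neither $\mathcal S$ nor $\mathcal L$ is an interval, and (ABC) fails.*

**Remark 1.7.** (1) Theorem 1.5 is optimal in the following sense: the conclusion of [14], a local minimizer together with a mountain pass solution, holds exactly when a local minimizer exists. Suppose $\nu<\nu_0$ and $z_0$ is the minimizer of [14]. The paths of $\Gamma$ cross the barrier of that paper, and its test paths belong to $\Gamma$, so $c_*$ obeys the energy bounds stated there. Our proof uses no such bound.

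(2) Condition (1.3) holds for all admissible exponents if $N\ge6$, and for an open set of exponents if $N=3,4,5$. The two components can be exchanged. We do not decide (ABC) for the remaining exponents, in particular for $\alpha,\beta\ge2$.

**Remark 1.8.** Several of our tools come from earlier work. Subcritical approximation followed by a local Pohozaev identity is used in [10], and subcritical approximation of normalized solutions on bounded domains in [8]. Moving planes for cooperative systems are treated in [6], and comparison of the two components in [22]. Lemma 2.2 uses the radial derivative in the spirit of [7]. Continuation past an extremal parameter appears in [15]. The last step of Lemma 5.1 is a variant of [5].

**Organization.** Section 2 gives a priori properties of positive solutions and proves Theorem 1.3. Sections 3, 4 and 5 prove Theorems 1.4, 1.5 and 1.6.

**Notations and conventions.**

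- $r=|x|$, $\|\cdot\|$ is the $H^1$ norm, and $T_{\rm rad}$ is the set of radial elements of $T$.
- $\gamma=\max\{\gamma_p,\gamma_q\}<2$, and $c_s=\frac Ns-\frac{N-2}2\in(0,1)$ for $s=p,q$.
- (GN) is the inequality $\|f\|_s^s\le C\|f\|_2^{s-\gamma_s}\|\nabla f\|_2^{\gamma_s}$.
- $jr^{-2}$ is the first Dirichlet eigenvalue of $\Omega_r=\{r/2<|x|<r\}$.
- $C$ and $c$ are positive constants that may change from line to line.

## 2. Positive solutions and their a priori properties

We treat (1.1) together with an approximating problem. Let $\epsilon\ge0$ be so small that $\alpha_\epsilon=(1-\epsilon)\alpha>1$, $\beta_\epsilon=(1-\epsilon)\beta>1$ and $k_\epsilon=\alpha_\epsilon+\beta_\epsilon>2+\frac4N$. Put

$$F(z)=\tfrac{\mu_1}p|u|^p+\tfrac{\mu_2}q|v|^q+\nu|u|^{\alpha_\epsilon}|v|^{\beta_\epsilon},$$

and consider

$$-\Delta u+(\lambda_1+\epsilon r^2)u=F_u(z),\qquad-\Delta v+(\lambda_2+\epsilon r^2)v=F_v(z),\qquad z\in T.\tag{2.1}$$

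For $\epsilon=0$ this is (1.1). For $\epsilon>0$ we require $z\in\Sigma:=\{z\in H^1_{\rm rad}:rz\in L^2\}$. By the Brezis–Kato argument and the maximum principle, nonnegative solutions are bounded, $C^2$ and positive, and they tend to $0$ at infinity.

Let $Q_i(\phi)=\int|\nabla\phi|^2+(\lambda_i+\epsilon r^2)\phi^2$. Picone's inequality, $\int\frac{-\Delta f}f\phi^2\le\int|\nabla\phi|^2$ for $f>0$, gives

$$\int\frac{F_u}u\phi^2\le Q_1(\phi),\qquad\int\frac{F_v}v\phi^2\le Q_2(\phi).\tag{2.2}$$

Hence $\lambda_i\ge0$ if $\epsilon=0$. If $\epsilon>0$, then $\lambda_i>-N\sqrt\epsilon$, the negative of the first eigenvalue of $-\Delta+\epsilon r^2$. So $Q_i\ge c\|\cdot\|^2$ unless $\epsilon=\lambda_i=0$.

For $\epsilon=0$, testing the equations with $u,v$ and using $P=0$ gives

$$\lambda_1a+\lambda_2b=c_p\mu_1\|u\|_p^p+c_q\mu_2\|v\|_q^q>0.\tag{2.3}$$

### 2.1. Symmetry

**Lemma 2.1.** *Every positive solution of (2.1) is radial about a point, with $u',v'<0$ for $r>0$.*

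**Proof.** *Step 1: decay when a multiplier vanishes.* Suppose $\epsilon=0$ and $\lambda_2=0$. The case $\lambda_1=0$ is symmetric. By (2.3), $\lambda_1>0$, so $\mu_1u^{p-2}\le\lambda_1$ outside a ball. Choose $M\ge\sqrt{\alpha/\beta}$ with $u\le Mv$ in that ball. On $\{u>Mv\}$,

$$-\Delta(u-Mv)\le\nu u^{\alpha-1}v^{\beta-1}(\alpha v-M\beta u)\le0 .$$

Thus $u\le Mv$ everywhere, and $-\Delta v=\mu_2v^{q-1}+O(v^{2^*-1})$.

Let $\theta=\frac2{q-2}>\frac N2$. Then $r^\theta v$ is bounded. Otherwise the doubling lemma [21, Lemma 5.1] and a rescaling would produce a positive entire solution of $-\Delta V=\mu_2V^{q-1}$, and there is none for $q<2^*$ [12].

With $s=\log r$ and $\ell=\theta(N-2-\theta)$, the bounded function $\omega=r^\theta v$ satisfies, for some $\delta>0$,

$$\omega_{ss}+(N-2-2\theta)\omega_s+\Delta_{S^{N-1}}\omega-\ell\omega+\mu_2\omega^{q-1}=O(e^{-\delta s}).$$

Elliptic estimates bound $\omega$ in $C^{1,1/2}$ for $s\ge0$. Since $N-2-2\theta\ne0$, multiplication by $\omega_s$ gives $\int_0^\infty\!\int_{S^{N-1}}\omega_s^2<\infty$. So each limit of $\omega(s,\cdot)$ as $s\to\infty$ is a nonnegative solution of $-\Delta\omega+\ell\omega=\mu_2\omega^{q-1}$ on $S^{N-1}$.

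If $\ell\le0$, integration shows that the limit is zero. If $\ell>0$, we use the fact that positive solutions on $S^n$ are constant when $q<\frac{2n}{n-2}$ and $(q-2)\ell<n$ [4, Theorem 6.1]. This applies because $(q-2)\ell=2(N-2-\theta)<N-1$. In both cases

$$\limsup_{r\to\infty}(q-1)\mu_2r^2v^{q-2}\le\max\{0,(\theta+2)(N-2-\theta)\}<\tfrac{N^2}4,\qquad |z|^{2^*-2}=o(r^{-2}).\tag{2.4}$$

*Step 2: moving planes.* In this step we write $\alpha,\beta,k$ for $\alpha_\epsilon,\beta_\epsilon,k_\epsilon$. Fix a unit vector $e$ and $t\ge0$. Let $H_t=\{x\cdot e>t\}$, and let $z_t$ be the reflection of $z$ across $\partial H_t$. On $H_t$ put $\phi=(u-u_t)_+$ and $\psi=(v-v_t)_+$.

Reflection does not increase $|x|$ on $H_t$, so $Q_1(\phi)\le\int(F_u(z)-F_u(z_t))\phi$. Where $\phi>0$,

$$u^{\alpha-1}v^\beta-u_t^{\alpha-1}v_t^\beta\le\beta u^{\alpha-1}v^{\beta-1}\psi+(u^{\alpha-1}-u_t^{\alpha-1})\min\{v,v_t\}^\beta .$$

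Therefore

$$Q_1(\phi)\le(p-1)\mu_1\int u^{p-2}\phi^2+C\int|z|^{k-2}(\phi^2+\psi^2)+R_1,$$

where $R_1=0$ if $\alpha\ge2$, and $R_1=(\alpha-1)\nu\alpha\int u_t^{\alpha-2}v_t^\beta\phi^2$ if $\alpha<2$. In the latter case the reflected form of (2.2) gives $R_1\le(\alpha-1)Q_1(\phi)$, which can be absorbed. The same holds for $\psi$, with a term $R_2$.

If both forms $Q_i$ are coercive, the decay of $z$ gives a radius $R_0$, independent of $t$, such that

$$\|\nabla\phi\|_2^2+\|\nabla\psi\|_2^2\le C\int_{B_{R_0}}(\phi^2+\psi^2).\tag{2.5}$$

In the case of Step 1, we instead use $R_2\le C\int v^{2^*-2}\psi^2$, which follows from $u_t\le Mv_t\le Mv$ on $\{\psi>0\}$. Then (2.5) follows from (2.4) and the half-space Hardy inequality $\frac{N^2}4\int r^{-2}\psi^2\le\|\nabla\psi\|_2^2$.

By (2.5) and Sobolev's inequality, $\phi=\psi=0$ whenever $B_{R_0}\cap\{\phi+\psi>0\}$ has small measure. This is the case for large $t$, and for $t$ near any $t_0$ at which $u<u_{t_0}$ and $v<v_{t_0}$ in $H_{t_0}$.

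The functions $F_u,F_v$ are increasing in both variables. By the strong maximum principle, $z\le z_t$ in $H_t$ implies that both inequalities are strict or that $z\equiv z_t$. So the plane moves until it is a plane of symmetry or reaches $t=0$. If it reaches $0$ for both $e$ and $-e$, then $\{x\cdot e=0\}$ is a plane of symmetry. Hopf's lemma gives strict monotonicity away from this plane. Since $e$ is arbitrary, the lemma follows. $\square$

### 2.2. Uniform decay

**Lemma 2.2.** *Let $z$ be a positive solution of (2.1), and put $\mathcal E(\eta)=|\nabla\eta|^2+(N-1)r^{-2}\eta^2$. For Lipschitz $\eta$ with compact support in $\mathbb R^N\setminus\{0\}$,*

$$\int\big[(q-2)\mu_2v^q+\beta_\epsilon(\beta_\epsilon-2)\nu u^{\alpha_\epsilon}v^{\beta_\epsilon}\big]\eta^2\le\int v^2\mathcal E(\eta).\tag{2.6}$$

*Moreover,*

$$\int r^2\big[(p-2)\mu_1u^p+(q-2)\mu_2v^q\big]\le N(a+b).\tag{2.7}$$

**Proof.** The positive functions $\xi=-u'$ and $\zeta=-v'$ satisfy

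$$-\Delta\xi+\Big(\lambda_1+\epsilon r^2+\frac{N-1}{r^2}\Big)\xi=F_{uu}\xi+F_{uv}\zeta+2\epsilon ru .$$

Apply Picone's inequality with $f=\xi$ and $\phi=u\eta$. Since $Q_1(u\eta)=\int uF_u\eta^2+u^2|\nabla\eta|^2$, we get

$$\int\Big(u^2F_{uu}-uF_u+u^2F_{uv}\frac\zeta\xi\Big)\eta^2\le\int u^2\mathcal E(\eta).$$

The same inequality holds for $v$. Dropping its nonnegative mixed term gives (2.6).

Next add the two inequalities and use $u^2\zeta/\xi+v^2\xi/\zeta\ge2uv$. The total coefficient of the coupling term is $k_\epsilon(k_\epsilon-2)\nu>0$, so this term can be dropped. Let $\eta$ tend to $r$ through cutoffs with $\mathcal E(\eta)$ bounded. Since $\mathcal E(r)=N$, we obtain (2.7). $\square$

By monotonicity, (2.7) gives $u^p+v^q\le Cr^{-N-2}$. As $p,q<2+\frac4N$, there is $\kappa>0$ such that

$$|z(r)|^2\le Cr^{-N-\kappa}\quad\text{for }r\ge1,\tag{2.8}$$

with $C$ independent of $\nu$, $\epsilon$ and the multipliers. This excludes loss of mass at infinity in every dimension.

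### 2.3. Compactness

On $T\cap\Sigma$ define

$$J^\epsilon_\nu(z)=\tfrac12K+\tfrac\epsilon2\int r^2|z|^2-\int F(z)+\tfrac{N\epsilon}2\nu(a+b),$$

and let $J^0_\nu=J_\nu$ on $T$. Young's inequality $t^{1-\epsilon}\le t+\frac{N\epsilon}2t^{2/2^*}$ shows that $J_\nu^\epsilon\ge J_\nu$.

**Proposition 2.3.** *Let $z_n$ be positive solutions of (2.1) with $\epsilon_n\to0$ and $\nu_n\to\nu>0$, and suppose that $z_n$ is bounded in $H^1$. Then a subsequence converges in $H^1$ to a positive solution $z$ of (1.1), and $J^{\epsilon_n}_{\nu_n}(z_n)\to J_\nu(z)$.*

**Proof.** The multipliers are bounded below by (2.2), and bounded above by testing the equations. Along a subsequence they converge, and $z_n\rightharpoonup z$. By (2.8), $z_n\to z$ in $L^s$ for $2\le s<2^*$. So $z\in T$ is a positive solution of (1.1). The radial equations also give convergence in $C^1_{\rm loc}(0,\infty)$.

We omit the index $n$ for a moment. Put

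$$G=F-\tfrac12(\lambda_1u^2+\lambda_2v^2+\epsilon r^2|z|^2),\qquad \Pi(r)=r^N\big(\tfrac12|z'|^2+G\big)+\tfrac{N-2}2r^{N-1}z\cdot z' .$$

Then $\Pi(0)=0$ and

$$r^{1-N}\Pi'=c_p\mu_1u^p+c_q\mu_2v^q+N\epsilon\nu u^{\alpha_\epsilon}v^{\beta_\epsilon}-\lambda_1u^2-\lambda_2v^2-2\epsilon r^2|z|^2 .$$

Since $p,q>2$, the right side is at least $-C$ for $r\le1$. Hence $\Pi\ge-Cr^N$ there. In terms of $X=-ru'/u\ge0$ and $Y=-rv'/v\ge0$, this gives

$$u^2X(N-2-X)+v^2Y(N-2-Y)\le Cr^2(1+|z|^{2^*}),\qquad 0<r\le1.\tag{2.9}$$

Let $\sigma_0=1/2^*<\frac12$. The limit $z$ is positive and $C^2$. So for each small $r_0$ and all large $n$,

$$X_n(r_0),Y_n(r_0)<\sigma_0,\qquad |z_n(r_0)|\le\|z\|_\infty+1,\qquad u_n(1),v_n(1)\ge c .$$

Suppose there is a largest $r_n\in(0,r_0)$ at which $\max\{X_n,Y_n\}=\sigma_0$. Integrating on $(r_n,r_0)$ gives $|z_n(r_n)|\le Cr_n^{-\sigma_0}$. At $r_n$, the left side of (2.9) is then at least $c^2\sigma_0/2$, while the right side is at most $Cr_0$. These constants do not depend on $r_0$, so this is impossible for small $r_0$.

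Hence $X_n,Y_n<\sigma_0$ on $(0,r_0]$, and $|z_n|^{2^*}\le C/r$ there. With (2.8), dominated convergence shows that the coupling integrals converge to $I(z)$. Testing the equations of $z_n$ and of $z$ now gives

$$K(z_n)+\epsilon_n\int r^2|z_n|^2\to K(z).$$

Both conclusions follow from the weak lower semicontinuity of $K$. $\square$

### 2.4. Large coupling and Proof of Theorem 1.3

Let $\epsilon=0$. Using the first eigenfunction of $\Omega_r$ in (2.2), we find

$$\inf_{\Omega_r}\frac{F_u}u\le\lambda_1+\frac j{r^2},\qquad\inf_{\Omega_r}\frac{F_v}v\le\lambda_2+\frac j{r^2}.\tag{2.10}$$

Distinguishing $u\le v$ from $u\ge v$, one checks that $u^{\alpha-2}v^\beta+u^\alpha v^{\beta-2}\ge f^{2^*-2}$ for each of the following choices:

- $f=\min\{u,v\}$;
- $f=u$, if $\beta\le2$;
- $f=v$, if $\alpha\le2$.

For these $f$, the sum of the two inequalities (2.2) gives

$$\nu f(r)^{2^*-2}\le\lambda_1+\lambda_2+2jr^{-2}.\tag{2.11}$$

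Now let $z$ be a positive solution with $\nu\ge1$, and put $\lambda=\lambda_1+\lambda_2$. The constants below do not depend on $z$ or $\nu$. The function $d=\sqrt\beta u-\sqrt\alpha v$ satisfies

$$-\Delta d+\nu\sqrt{\alpha\beta}\,u^{\alpha-1}v^{\beta-1}d=\sqrt\beta(\mu_1u^{p-1}-\lambda_1u)-\sqrt\alpha(\mu_2v^{q-1}-\lambda_2v).$$

Testing with $d$ and using (2.3), we get $\|\nabla d\|_2^2\le C\lambda$. By (GN), $\|d\|_s^s\le C(1+\lambda)^{\gamma/2}$ for $s=p,q$.

Let $f=\min\{u,v\}$. By (2.11), $f\le Cr^{-(N-2)/2}$ for $r\le(1+\lambda)^{-1/2}$, and $f\le C(1+\lambda)^{(N-2)/4}$ elsewhere. Since $\|f\|_2\le C$, also $\|f\|_s^s\le C(1+\lambda)^{\gamma/2}$.

As $u+v\le C(f+|d|)$, identity (2.3) yields $\lambda\le C(1+\lambda)^{\gamma/2}$. So $\lambda$, $\|u\|_p$ and $\|v\|_q$ are bounded.

By Hölder's inequality and (2.8), half of each mass lies in a fixed annulus $\{r_0<r<R_0\}$. Monotonicity gives $f(r_0)\ge c$, and (2.11) then gives $\nu\le C$. $\square$

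## 3. Local minimizers beyond the Pohozaev extremal value

### 3.1. Compactness at the bottom of a well

**Lemma 3.1.** *Let $z_n\in T_{\rm rad}$ be bounded and nonnegative, with $J(z_n)\to m$. Suppose there is $\delta>0$ such that $J(y)\ge m$ whenever $y\in T$ and $\|y-z_n\|<\delta$ for some $n$. Then a subsequence converges in $H^1$ to a positive local minimizer.*

**Proof.** Pass to a subsequence with $z_n\rightharpoonup z$, and let $h_n=z_n-z$. By radial compactness, $h_n\to0$ almost everywhere, in $L^2_{\rm loc}$, in $L^s$ for $2<s<2^*$, and in $L^{2^*}(\{r>1\})$.

Take a radial cutoff $0\le\chi\le1$ equal to $1$ on $B_1$. We may assume that

$$K(h_n)\to K_\infty,\qquad I(h_n)\to I_\infty,\qquad \int\chi^i|\nabla h_n|^2\to k_i\quad(i=1,2).$$

The masses of $z_n+s\chi h_n$ tend to $(a,b)$. After normalizing, the hypothesis and the Brezis–Lieb lemma give, for small $|s|$,

$$sk_1+\tfrac{s^2}2k_2-\nu\big((1+s)^{2^*}-1\big)I_\infty\ge0 .$$

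Thus $k_1=2^*\nu I_\infty$ and $k_2\ge2^*(2^*-1)\nu I_\infty$. Since $k_2\le k_1$, we get $I_\infty=0$. Hence $m=J(z)+\frac12K_\infty$.

Let $l=(a-\|u\|_2^2,\,b-\|v\|_2^2)$ be the lost masses, and fix a small $s>0$. By dilating a fixed pair, choose $\varphi$ with masses $(2s-s^2)l$ and $K(\varphi)\le s$, such that $J(\varphi)<0$ unless $l=0$.

If $|x_n|\to\infty$ fast enough, the pairs $z+(1-s)h_n+\varphi(\cdot-x_n)$ have masses tending to $(a,b)$, and they lie within $C\sqrt s$ of $z_n$. After normalizing we obtain

$$m\le J(z)+\tfrac12(1-s)^2K_\infty+J(\varphi).$$

This forces $K_\infty=0$ and $l=0$, so $z_n\to z$ in $H^1$. The hypothesis makes $z$ a local minimizer, and it is positive by the maximum principle. $\square$

### 3.2. Existence of local minimizers and Proof of Theorem 1.4

Let $\mathcal O=\{z\in T:D(z)\le0\}$. By (GN), $\mathcal O$ is bounded in $H^1$. On $\{D=0\}$ we have

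$$K-\gamma_pA_1-\gamma_qA_2\ge\frac{2-\gamma}{2^*-\gamma}K.\tag{3.1}$$

Together with $I\le CK^{2^*/2}$, this gives $\nu_P>0$. By (1.2), every local minimizer lies in $\mathcal O$ and has negative energy.

The function $m(\nu)=\inf_{\mathcal O}J_\nu$ is negative and continuous. Schwarz symmetrization of $(|u|,|v|)$ increases neither $D$ nor $J$, and $D$ is Lipschitz on bounded sets. So Lemma 3.1 applies to any symmetrized minimizing sequence for $J$ on a set $\{D\le d\}$, $d\le0$, provided $\limsup D(z_n)<d$.

*Step 1: $(0,\nu_P)\subset\mathcal L$.* Let $\nu<\nu_P$, and take a symmetrized minimizing sequence $z_n$ in $\mathcal O$. Since $m(\nu)<0$, we have $K(z_n)\ge c$.

Suppose $D(z_n)\to0$ along a subsequence. Then $A_1+A_2\ge c$, so the derivative of $t^{-2}D(t\star z_n)$ is bounded below near $t=1$. Hence $t(z_n)\to1$. By (3.1) and the definition of $\nu_P$,

$$P_\nu(z_n)\ge\Big(1-\frac\nu{\nu_P}\Big)\frac{2-\gamma}{2^*-\gamma}K(z_n)+o(1)\ge c .$$

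For a fixed $t<1$ close to $1$, the pairs $t\star z_n\in\mathcal O$ then have energy below $m(\nu)$, which is impossible. So Lemma 3.1 applies, and $m(\nu)$ is attained at a positive local minimizer.

*Step 2: the minimizers at $\nu_P$ are not degenerate.* Let $\mathcal M$ be the set of positive radial solutions for $\nu=\nu_P$ that lie in $\mathcal O$ and have energy $m(\nu_P)$. By Step 1 and Proposition 2.3, $\mathcal M$ is nonempty and compact.

Suppose $z\in\mathcal M$ and $D(z)=0$. The $C^1$ function

$$y\mapsto t(y)^{-2^*}P_{\nu_P}(t(y)\star y)$$

is nonnegative on $T$ and vanishes at $z$. By (1.2), its differential at $z$ is $P'_{\nu_P}(z)$. So $z$ is a constrained critical point of

$$P-2J=(2-\gamma_p)A_1+(2-\gamma_q)A_2-(2^*-2)\nu_PI .$$

Consequently there are $C_1,C_2>0$ and $\kappa_1,\kappa_2\in\mathbb R$ such that

$$u^\alpha v^\beta=C_1u^p+\kappa_1u^2=C_2v^q+\kappa_2v^2\quad\text{in }\mathbb R^N .$$

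Letting $r\to\infty$ shows that $\kappa_i\ge0$. Hence $\max\{u,v\}^{2^*}\ge c\max\{u^p,v^q\}$. This is false for large $r$, because $p,q<2^*$. By compactness, $D\le-3d$ on $\mathcal M$ for some $d>0$.

*Step 3: continuation.* Let $\mathcal N=\{z\in T:-2d\le D\le-d\}$. We claim that $\inf_{\mathcal N}J_{\nu_P}>m(\nu_P)$.

Otherwise $\mathcal N$ contains a minimizing sequence for $m(\nu_P)$. Symmetrization changes $K$, and hence $D$, by $o(1)$ along it. Lemma 3.1 then gives an element of $\mathcal M$ with $D\ge-2d$, a contradiction.

Since $I$ is bounded on $\mathcal O$, for all $\nu$ near $\nu_P$ we have

$$\inf_{\mathcal N}J_\nu>\inf_{T\cap\{D\le-d\}}J_\nu .$$

A symmetrized minimizing sequence for the right side eventually satisfies $D<-2d$. Lemma 3.1 gives $\nu\in\mathcal L$. Therefore $\nu^*>\nu_P$.

Theorem 1.3 gives $\nu^*<\infty$. Finally, local minimizers with $\nu_n\uparrow\nu^*$ lie in the bounded set $\mathcal O$, so Proposition 2.3 gives $\nu^*\in\mathcal S$. $\square$

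## 4. The existence of the mountain pass solution

We prove Theorem 1.5. We saw in Section 3.2 that $m<0$. Also $\Gamma\neq\emptyset$, since $J(t\star z_0)\to-\infty$ as $t\to\infty$. Replacing both components of a path by their absolute values keeps it in $\Gamma$ and does not increase $J$.

### 4.1. The case $c_*=m$

Choose $\delta_0$ such that $J\ge m$ on $\{y\in T:\|y-z_0\|<2\delta_0\}$, and let $0<\delta<\delta_0$. Every path in $\Gamma$ crosses the sphere $\|y-z_0\|=\delta$. So this sphere contains nonnegative $z_n\in T_{\rm rad}$ with $J(z_n)\to m$. Lemma 3.1 gives a positive radial solution on the sphere, with energy $m$. Since $\delta$ is arbitrary, there are infinitely many.

### 4.2. The case $c_*>m$

Cut off $z_0$ at a large radius and normalize. This gives a nonnegative, compactly supported $\hat z\in T_{\rm rad}$, joined to $z_0$ by a path on which $J<c_*$. So $c_*$ is unchanged if the paths start at $\hat z$.

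For small $\epsilon>0$, let

$$c^\epsilon=\inf\big\{\max J^\epsilon\circ g:\ g\in C([0,1],T\cap\Sigma),\ g(0)=\hat z,\ J^\epsilon(g(1))<2m\big\}.$$

Since $J^\epsilon\ge J$, we have $c^\epsilon\ge c_*$. Conversely, cutting off and normalizing approximates any path from $\hat z$ uniformly by a path supported in a fixed ball. On such a path $J^\epsilon\to J$ uniformly. Hence $c^\epsilon\to c_*$, and $c^\epsilon>\max\{J^\epsilon(\hat z),2m\}$ for small $\epsilon$.

Fix such an $\epsilon$, and put $P^\epsilon(z)=\frac d{dt}J^\epsilon(t\star z)|_{t=1}$. We use Jeanjean's standard construction [16] (see [2] for systems). The functional $(s,z)\mapsto J^\epsilon(e^s\star z)$ on $\mathbb R\times(T\cap\Sigma)$ has the same mountain pass level $c^\epsilon$. The minimax principle [11] gives a Palais–Smale sequence for it that approaches any prescribed minimizing sequence of paths. Choosing paths $(0,g)$ with $g\ge0$, we obtain $y_n\in T\cap\Sigma$ with

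$$J^\epsilon(y_n)\to c^\epsilon,\qquad(J^\epsilon|_{T\cap\Sigma})'(y_n)\to0,\qquad P^\epsilon(y_n)\to0,\qquad(y_n)_-\to0\ \text{ in }L^2 .$$

The number $\bar\gamma=\gamma_{k_\epsilon}$ exceeds $2$ and tends to $2^*$ as $\epsilon\to0$. We have

$$J^\epsilon-\frac{P^\epsilon}{\bar\gamma}\ge\Big(\frac12-\frac1{\bar\gamma}\Big)\Big(K+\epsilon\int r^2|z|^2\Big)-A_1-A_2 .$$

By (GN), $y_n$ is bounded in $\Sigma$, and the resulting bound on $\limsup K(y_n)$ does not depend on $\epsilon$.

The space $\Sigma$ embeds compactly in $L^s$ for $2\le s<2^*$, and $k_\epsilon<2^*$. The approximate multipliers are bounded. Testing the approximate equations with the difference between $y_n$ and its weak limit shows that a subsequence converges in $\Sigma$. Its limit $z^\epsilon$ is a positive solution of (2.1), with $J^\epsilon(z^\epsilon)=c^\epsilon$.

The family $z^\epsilon$ is bounded in $H^1$. By Proposition 2.3, a sequence $z^{\epsilon_n}$ converges to a positive radial solution $z_1$ of (1.1), with $J(z_1)=c_*>J(z_0)$. This proves Theorem 1.5. $\square$

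## 5. A gap in the range of the coupling constant

Assume (1.3), and fix $a$ and $\mu_1$. For $b\in(0,1)$ set

$$\mu_2=\mu b^{-q/2},\qquad\nu=\tau b^{-\beta/2},\qquad v=\sqrt b\,w,\qquad\sigma=b\lambda_2 .$$

For positive solutions, (1.1) becomes

$$\begin{cases}-\Delta u+\lambda_1u=\mu_1u^{p-1}+\tau\alpha u^{\alpha-1}w^\beta,\\-b\Delta w+\sigma w=\mu w^{q-1}+\tau\beta u^\alpha w^{\beta-1},\\ \|u\|_2^2=a,\quad\|w\|_2^2=1 .\end{cases}\tag{5.1}$$

For small $b$, the self-interaction tends to concentrate $w$, while the sublinear coupling term tends to spread it over the region occupied by $u$. We show that a coupling of suitable strength sustains a spread-out solution, whereas a weaker one allows no solution of either kind.

### 5.1. A spread-out local minimizer

**Lemma 5.1.** *There are $\tau_2,\mu>0$ such that $\tau_2b^{-\beta/2}\in\mathcal L$ for all small $b$.*

**Proof.** *Step 1: a truncated problem.* For $L>0$, take a smooth $g:[0,\infty)\to[0,2L]$ with $0\le g'\le1$ and $g(t)=t$ on $[0,L]$. Minimize

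$$\tilde J(u,w)=\tfrac12\|\nabla u\|_2^2+\tfrac b2\|\nabla w\|_2^2-\int\Big[\tfrac{\mu_1}p|u|^p+\tfrac\mu qg(|w|)^q+\tau g(|u|)^\alpha g(|w|)^\beta\Big]$$

under the constraints $\|u\|_2^2\le a$ and $\|w\|_2^2\le1$.

The last two terms of the integrand are bounded by $C_L(\mu+\tau)|(u,w)|^s$, both for $s=2$ and for $s=q$. So (GN), symmetrization and radial compactness give a nonnegative, radially nonincreasing minimizer $z=(u,w)$.

Both constraints are saturated. Otherwise we could add, far away, a small flat bump of negative energy to the deficient component. Hence $z$ is positive and solves the truncated form of (5.1), with $\lambda_1,\sigma\ge0$.

*Step 2: the truncation is inactive.* The constants $K_0,r_0,c_0,c_1,L_0,L_1$ below do not depend on $L,\tau,\mu,b$. Let $m_1<0$ be the infimum of $\frac12\|\nabla u\|_2^2-A_1$ on $\|u\|_2^2=a$. Take $\tau$ and $\mu$ so small, depending on $L$, that

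$$-\Delta u\le\mu_1u^{p-1}+1,\qquad C_L(\mu+\tau)(a+1)\le\tfrac12|m_1| .$$

If $M=u(0)\ge1$, radial integration gives $u\ge M/2$ for $r\le cM^{-(p-2)/2}$. So $a\ge cM^{2-\gamma_p}$, and therefore $u\le K_0$.

From $\tilde J(z)\le m_1$ we get $A_1\ge\frac12|m_1|$. Since $\|u\|_p^p\le K_0^p|B_r|+a\,u(r)^{p-2}$, there are $r_0,c_0>0$ with $u(r_0)\ge c_0$. The mass constraint gives $w(r_0/2)\le L_0$.

Suppose $L\ge\max\{K_0,L_0\}$. Then the truncation is inactive on $\Omega_{r_0}$. Picone's inequality there, together with $\beta<2$, gives

$$\sigma\ge\tau\beta c_0^\alpha L_0^{\beta-2}-jbr_0^{-2}\ge c_1\tau$$

once $b$ is small in terms of $\tau$. At the maximum point of $w$,

$$\sigma\le\mu(2L)^{q-2}+\tau\beta K_0^\alpha w(0)^{\beta-2}.$$

If $\mu(2L)^{q-2}\le c_1\tau/2$, it follows that $w(0)\le L_1:=(2\beta K_0^\alpha/c_1)^{1/(2-\beta)}$.

Now choose $L=2\max\{K_0,L_0,L_1\}$, then $\tau=\tau_2$, then $\mu$, and finally let $b$ be small. Then $u,w\le L/2$, and $z$ solves (5.1).

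*Step 3: local minimality.* Fix $b$, and regard $J$ as a functional of $(u,w)$. Suppose that $y$ has masses $(a,1)$, that $\|y-z\|_2+\|y-z\|_{2^*}$ is small, and that $J(y)<J(z)$. Taking absolute values, we may assume $y\ge0$.

For $s\in[\frac34L,L]$, define componentwise $y^s=\min\{y,s\}$ and $h^s=y-y^s$, and let $E_s=\{h^s\ne0\}$. We have $J(y^s)=\tilde J(y^s)\ge J(z)>J(y)$. Hence

$$c\|h^s\|_{2^*}^2\le\|\nabla h^s\|_2^2\le C\int\big(|h^s|+|h^s|^{2^*}\big).$$

Since $|h^s|\le|y-z|$, the last term can be absorbed. Hölder's inequality then gives

$$|E_{s'}|\le C(s'-s)^{-2^*}|E_s|^{2^*-1}\qquad\text{for }\tfrac34L\le s<s'\le L .$$

Here $2^*-1>1$, and $|E_{3L/4}|\le C\|y-z\|_2^2$ is small. Stampacchia's iteration lemma [18, Chapter II, Lemma B.1] gives $|E_L|=0$. So $y=y^L$, which contradicts $J(y^L)>J(y)$. $\square$

### 5.2. Nonexistence at intermediate coupling

**Lemma 5.2.** *For each $\mu>0$ there is $\tau_1\in(0,1)$ with the following property. If $0<\tau_0<\tau_1$ and $b$ is small enough, then (5.1) has no positive solution with $\tau\in[\tau_0,\tau_1]$.*

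**Proof.** Let $(u,w)$ be a positive solution with $\tau\in[\tau_0,1]$. The constants $C,c$ may depend on $\mu$, but not on $\tau_0,\tau,b$ or the solution. Terms $o(1)$ tend to zero uniformly as $b\to0$ with $\tau_0$ fixed.

By (2.7), $u^p+w^q\le Cr^{-N-2}$. So $u$ and $w$ have uniformly small $L^2$ tails. By (2.3),

$$\Lambda:=1+\lambda_1a+\sigma=1+c_p\mu_1\|u\|_p^p+c_q\mu\|w\|_q^q.\tag{5.2}$$

Fix $M$ with $c_q(1+j/M)<1$, and put $\rho=(Mb/\Lambda)^{1/2}$. Note that $\rho=o(1)$.

*Step 1: the inner region.* For $r\le2\rho$ we have $\lambda_1+\lambda_2\le C\Lambda/b\le Cr^{-2}$. Since $\beta<2$, (2.11) gives $u\le C\nu^{-(N-2)/4}r^{-(N-2)/2}$ there. As $\nu\to\infty$,

$$\int_{B_{2\rho}}u^p+\rho^{-2}\int_{B_{2\rho}}u^2=o(1).\tag{5.3}$$

Together with the tail bound, this implies $u(\rho)\ge c$.

If $\alpha\le2$, then (2.11) with $f=v$ gives $w^{2^*-2}\le C\tau^{-1}b^{(2-\alpha)/2}r^{-2}$ on $B_\rho$. If $\alpha>2$, then (2.10) and $u\ge c$ give $w^\beta\le C\tau^{-1}r^{-2}$ on $B_\rho$, and $2q/\beta<N$ by (1.3). In both cases

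$$\int_{B_\rho}w^q=o(1).\tag{5.4}$$

*Step 2: $\Lambda$ is bounded.* For $r\ge\rho$, (2.10) and monotonicity give

$$\mu w(r)^{q-2}+\tau\beta u(r)^\alpha w(r/2)^{\beta-2}\le\sigma+jbr^{-2}\le(1+j/M)\Lambda.\tag{5.5}$$

The first term shows that $c_q\mu\int_{r>\rho}w^q\le(1-c)\Lambda$. With (5.2) and (5.4), this yields

$$\Lambda\le C(1+\|u\|_p^p).$$

The second term of (5.5) shows that $\tau u(r)^\alpha w(r)^\beta\le C\Lambda w(r/2)^2$. Hence $\tau\int_{r>\rho}u^\alpha w^\beta\le C\Lambda$.

Let $0\le\chi\le1$ vanish on $B_\rho$ and equal $1$ outside $B_{2\rho}$, with $|\nabla\chi|\le C/\rho$. Test the first equation with $\chi^2u$. By (5.2) and (5.3),

$$\|\nabla(\chi u)\|_2^2\le\mu_1\|u\|_p^p+\tau\alpha\int_{r>\rho}u^\alpha w^\beta+\int u^2|\nabla\chi|^2\le C\Lambda .$$

Now (GN) and (5.3) give $\|u\|_p^p\le C\Lambda^{\gamma_p/2}$. Since $\gamma_p<2$, we conclude that $\Lambda\le C$.

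*Step 3: conclusion.* By (5.2), $\|w\|_q\le C$. Hölder's inequality and the tail bound give a fixed $r_0$ with $w\ge c$ on $\Omega_{r_0}$. The mass constraints give $u,w\le C$ there. Apply (2.6) with a fixed nonzero $\eta$ supported in $\Omega_{r_0}$:

$$c\le(q-2)\mu\int w^q\eta^2\le\beta(2-\beta)\tau\int u^\alpha w^\beta\eta^2+b\int w^2\mathcal E(\eta)\le C(\tau+b).$$

This is impossible if $\tau\le\tau_1:=\min\{\frac12,\frac c{2C}\}$ and $b$ is small. $\square$

### 5.3. Proof of Theorem 1.6

Take $\tau_2$ and $\mu$ from Lemma 5.1, and then $\tau_1$ from Lemma 5.2. Choose $\tau_0>0$ with $R\tau_0<\min\{\tau_1,\tau_2\}$. Fix $b$ small enough for both lemmas, and put

$$\mu_2=\mu b^{-q/2},\qquad\nu_1=\tau_0b^{-\beta/2},\qquad\nu_2=\tau_2b^{-\beta/2}.$$

Then $[\nu_1,R\nu_1]\cap\mathcal S=\emptyset$, while $\nu_2>R\nu_1$ belongs to $\mathcal L$. By Theorems 1.4 and 1.5, there are two positive solutions for all small $\nu$ and also at $\nu_2$, but there is none for $\nu\in[\nu_1,R\nu_1]$. $\square$
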